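\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
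\newcommand{\muI}{\mu_I}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\title{The image Milnor number is not a topological invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge14$ we construct topologically $\cA$-equivalent $\cA$-finite map germs $(\C^n,0)\to(\C^{n+1},0)$ with different image Milnor numbers. The case $n=14$ lies in Mather's nice dimensions. The germs are polynomial, of corank two and multiplicity three, and a single topological type can contain arbitrarily many values of the image Milnor number. They are induced by maps to the space of binary cubics. We show that certain high-dimensional knots can be transferred from one stratum of the link to another without changing the link, and we realise such a transfer by holomorphic germs, using an identity between Seifert forms of Brieskorn polynomials. It follows also that the singular Milnor number of Damon and Mond is not a topological invariant.
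\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Milnor number of an isolated hypersurface singularity has two basic properties. It bounds the dimension of the base of a miniversal deformation, and it depends only on the embedded topological type of the singularity.

For an $\cA$-finite map germ $f:(\C^n,0)\to(\C^{n+1},0)$ the place of the Milnor fibre is taken by the \emph{disentanglement}, the image of a stable perturbation. It is a bouquet of $\muI(f)$ spheres of dimension $n$, and $\muI(f)$ is called the \emph{image Milnor number} \cite{Mon91,MNB20}. The analogue of the first property is Mond's conjecture, which Rim\'anyi has recently proved for corank-one germs with $n=3$ \cite{Rim26}. In that conjecture $\muI$ is regarded as the topological side. Its definition, however, uses a holomorphic perturbation, and the analogue of the second property is a separate question:
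\begin{center}
\emph{Do topologically $\cA$-equivalent $\cA$-finite germs have the same image Milnor number?}
\end{center}
Here $f$ and $f'$ are topologically $\cA$-equivalent if $f'=\Psi\circ f\circ\Psi'$ for germs of homeomorphisms $\Psi,\Psi'$.

For $n=1$ the answer is yes, since $\muI$ is the delta invariant of a plane branch. For $n=2$ it is yes by a theorem of Fern\'andez de Bobadilla, Pe\~nafort Sanchis and Sampaio \cite{FPS}, which builds on work of N\'emethi and Pint\'er. The general question stands next to Mond's conjecture among the open problems of the subject; see \cite{Pen}.

\subsection{Results}

We show that the answer is no.

\begin{maintheorem}
Let $n\ge14$ and $M\ge1$. There are $\cA$-finite polynomial map germs
\[
f_0,\dots,f_M:(\C^n,0)\to(\C^{n+1},0)
\]
of corank two and multiplicity three, which admit stabilisations and are pairwise topologically $\cA$-equivalent, such that $\muI(f_j)=\muI(f_0)+192j$.
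\end{maintheorem}

The pair $(14,15)$ is in the nice dimensions, and the local algebra of our germs is the simplest one of corank two. So the phenomenon is not caused by moduli of stable germs.

The stable unfolding of $(x_1^2,x_1x_2,x_2^2)$ is equivariant for $GL_2$, and its parameter space $V$ is the space of binary cubics. Our germs are induced from it by maps $\gamma:(\C^{n-2},0)\to(V,0)$. The four orbits in $V$ stratify a small sphere in $\C^{n-2}$. We use the two smallest strata, which lie over $0$ and over the cone of perfect cubes, and we tie codimension-two knots into them. The main topological result (Theorem~\ref{thm:exchange}) is that a certain knot with Alexander polynomial $\Phi(t^{3j})^2$ in the first stratum has the same effect as a knot with Alexander polynomial $\Phi(t^{4j})^2$ in the second. Here $\Phi$ is the $35$th cyclotomic polynomial. The reason is that the three non-open orbits have finite fundamental groups, so both knots can be pushed into the open stratum, where they become equal. The degrees of the two polynomials differ, and the image Milnor number detects this.

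The knots in question are slice, and we do not obtain them as links of singularities. They appear instead as the difference between two connected sums of algebraic knots. We place these algebraic knots along singular curves of a weighted homogeneous germ, add terms of higher order, and interchange the orders of the added terms.

Several classical ideas enter. The perturbations are Iomdin series \cite{Iom74}. We enclose their effect in balls by the mechanism of Zeeman's twist spinning \cite{Zee65}. Pushing a knot into the open stratum uses the normal Morse data of Goresky and MacPherson \cite{GM88} and a case of the stratified $s$-cobordism theorem of Browder and Quinn \cite{BQ75}. Coincidences between Seifert forms were used to produce unexpected topological equivalences by Du Bois and Michel \cite{DBM94}. The recent counterexamples to Zariski's multiplicity conjecture \cite{OAI26} are a different phenomenon: they are isolated hypersurface singularities, so their Milnor numbers agree.

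Section~\ref{sec:setting} describes the germs, and Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:cubics} computes $\muI$. Sections~\ref{sec:links}--\ref{sec:exchange} contain the topology. Section~\ref{sec:series} analyses the Iomdin series, and Section~\ref{sec:proof} completes the proofs. The identity between Seifert forms is proved in Appendix~\ref{sec:algebra}.

\section{Setting and main results}\label{sec:setting}

Put $d=n-6$ and $m=n-2$. Let $A(s,z)$ be a holomorphic function germ in the variables $s$ and $z=(z_0,\dots,z_d)$. Define $f_A:(\C^n,0)\to(\C^{n+1},0)$ by
\[
f_A=\big(s,\ z,\ u_1,\ u_3,\ \ x_1^2+u_1x_1+sx_2,\ \ x_1x_2-Ax_1-u_1x_2,\ \ x_2^2+u_3x_1+Ax_2\big).
\]
Its local algebra is $\C[x_1,x_2]/(x_1,x_2)^2$. With $A=s$ and no variables $z$, the same formula gives the corank-two germ $\C^5\to\C^6$ of $\cA_e$-codimension one studied in \cite{Mon16}.

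\begin{theoremA}
Suppose that $A\in\fm^2$ and that $A$ and $A|_{s=0}$ have isolated critical points. Then $f_A$ is $\cA$-finite, $f_{A-t}$ is a stabilisation, and
\[
\muI(f_A)=\mu(A)+\mu(A|_{s=0}).
\]
\end{theoremA}

From now on $d\ge8$. For $l\in\{0,2,4,6\}$ consider the Brieskorn polynomial
\[
\varphi_l=\xi_1^5+\xi_2^7+(\xi_3^3+\dots+\xi_{l+2}^3)+(\text{squares of the remaining variables}),\qquad\mu(\varphi_l)=24\cdot2^l .
\]
We use it in $d$ and in $d+2$ variables. Form two lists:
\[
\cP=(\varphi_6,\ \text{nine copies of }\varphi_2,\ \varphi_0),\qquad
\cP'=(\text{six copies of }\varphi_4,\ \varphi_0).
\]
Their total Milnor numbers are $24\cdot101$ and $24\cdot97$, which differ by $96$.

Say that a point $p=(s,z)$ with $z_0=1$ has \emph{type $0$} if $s=0$ and \emph{type $1$} otherwise. A \emph{block} consists of $36$ such points: for each type, one point for each entry of $\cP$ and of $\cP'$. We write $\varphi_p$ for the entry attached to $p$. Fix $M$ disjoint blocks, and an integer $K\ge\mu(\varphi_6)+3$.

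Give $s$ weight $3$ and each $z_i$ weight $1$. Let $h$ be a large power of $4$ and put $D=4h-1$, a multiple of $3$. By Lemma~\ref{lem:exist} there are weighted homogeneous polynomials $A_0$ and $\beta_p$ of degree $D$ with the following properties. In (A1) and (A2) we set $z_0=1$ and $\xi_i=z_i-z_i(p)$ for $1\le i\le d$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item Modulo $\fm_p^K$, $A_0$ equals $s+\varphi_p(\xi)$ if $p$ has type $0$, and $(s-s(p))^2+\varphi_p(\xi)$ if $p$ has type $1$.
\item Modulo $\fm_p^K$, $\beta_p$ equals $1$ and $\beta_{p'}$ equals $0$ for $p'\ne p$.
\item Outside the origin and the $\C^*$-orbits of the points $p$, neither $A_0$ nor $A_0|_{s=0}$ has a critical point.
\end{enumerate}
For a family $N=(N_p)$ of positive integers put
\[
A_N=A_0-\sum_p\beta_p\,z_0^{N_p}.
\]
We use two ways of assigning the exponents within a block.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
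\toprule
 & type $0$, $\cP$ & type $0$, $\cP'$ & type $1$, $\cP$ & type $1$, $\cP'$\\
\midrule
(I) & $12$ & $6$ & $8$ & $16$\\
(II) & $6$ & $12$ & $16$ & $8$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theoremB}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $A_N$ satisfies the hypotheses of Theorem~A, and the number $\muI(f_{A_N})-\sum_pN_p\,\mu(\varphi_p)$ does not depend on $N$.
\item Suppose that every block carries the exponents \textup{(I)} or \textup{(II)}. Then the topological $\cA$-equivalence class of $f_{A_N}$ does not depend on these choices.
\end{enumerate}
\end{theoremB}

Changing one block from (I) to (II) changes $\muI$ by $96(6-12)+96(16-8)=192$. So Theorem~B implies the Main Theorem.

Let $\Delta$ be the discriminant of binary cubics, and put $\gamma_A=(s,u_1,A,u_3):\C^m\to\C^4$. The hypersurface $\Delta\circ\gamma_A=0$ is an almost free divisor. Its \emph{singular Milnor number} \cite{DM91} is the number of spheres in the bouquet $\{\Delta\circ\gamma_{A-t}=0\}$.

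\begin{corollaryC}
For $n\ge14$, the embedded topological type of the image of an $\cA$-finite germ $(\C^n,0)\to(\C^{n+1},0)$ does not determine the homotopy type of its disentanglement. For $m\ge12$, the embedded topological type of an almost free divisor in $\C^m$ does not determine its singular Milnor number, even when the free divisor is fixed.
\end{corollaryC}

\section{Preliminaries and external inputs}\label{sec:prelim}

\subsection{Map germs and hypersurface complements}

\begin{enumerate}
\item[(MG)] A finite map germ is $\cA$-finite if and only if it is stable off the origin \cite[Thm~4.5]{MNB20}.
\item[(Si)] Let $f_t$ be a stabilisation of an $\cA$-finite germ $f$, and let $E_t$ be a holomorphic family of reduced equations of the images. Then $\muI(f)$ is the sum of the Milnor numbers of those critical points of $E_t$ which lie off the image and tend to $0$ with $t$ \cite{Sie91}, \cite[Ch.~8]{MNB20}. The same count gives the singular Milnor number \cite{DM91}.
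\item[(DP)] The complement of a hypersurface in $\PP^c$ is obtained, up to homotopy, from its intersection with a hyperplane by attaching cells of dimension $c$, provided the hyperplane is transverse to a Whitney stratification of the hypersurface \cite[Thm~1]{DP03}.
\end{enumerate}

\subsection{Cobordisms}

We use Thom's first isotopy lemma \cite{GM88}, the $s$-cobordism theorem relative to a product structure on the side boundary, and $\mathrm{Wh}(1)=\mathrm{Wh}(\Z/3)=0$ \cite{Mil66}. We also use the following consequence of the product formula for torsion \cite{KS65}.
\begin{enumerate}
\item[(KS)] Let $(X,X')$ and $(Y,Y')$ be finite CW pairs. If $X'\subset X$ is a homotopy equivalence and $\chi(Y,Y')=0$, then $X'\times Y\cup X\times Y'\subset X\times Y$ is a simple homotopy equivalence.
\end{enumerate}

\subsection{Knots}\label{sec:knots}

Let $k\ge5$. A \emph{knot} in $S^{2k+1}$ is an oriented smoothly embedded homotopy sphere of codimension two. It is \emph{simple} if the infinite cyclic cover of its complement is $(k-1)$-connected. The group $H_k$ of this cover is the \emph{Alexander module}. It is a torsion module over $\Lambda=\Z[t^{\pm1}]$ on which $t-1$ is invertible, and it carries the nonsingular Blanchfield form. The \emph{mirror} of a knot is its image under a reflection, with the transported coorientation. It has the opposite Blanchfield form.

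\begin{enumerate}
\item[(L)] A homotopy sphere of dimension at least $5$, embedded in a sphere with codimension two, bounds an embedded disc if its complement is homotopy equivalent to a circle \cite{Lev65}.
\item[(LT)] Simple knots in $S^{2k+1}$ with isomorphic Blanchfield forms are isotopic \cite{Lev70,Tro73}.
\item[(Du)] Simple fibred knots in $S^{2k-1}$ with isomorphic Seifert forms are isotopic as fibred knots \cite{Dur74}.
\item[(Sa)] The Seifert form of a sum of isolated singularities in separate variables is the tensor product of their Seifert forms, up to a sign depending only on the numbers of variables \cite{Sak74}.
\end{enumerate}

\begin{lemma}\label{lem:hyperbolic}
If $\beta$ is a Blanchfield form, then $\beta\oplus-\beta$ depends up to isomorphism only on the underlying module.
\end{lemma}

\begin{proof}
The submodules $\{(x,x)\}$ and $\{(x,tx)\}$ are isotropic, and they are complementary because $t-1$ is invertible. So $\beta\oplus-\beta$ is the hyperbolic form on the module.
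\end{proof}

We represent a knot by a smooth function $\psi:\C\times\R^{2k-1}\to\C$ which has $0$ as a regular value and equals the first coordinate $\zeta$ outside a compact set. On a ball, two such defining functions of the same cooriented submanifold which agree near the boundary are homotopic through defining functions, relative to the boundary. Indeed, after a homotopy near the zero set their ratio is a map from a sphere of dimension greater than one to $\C^*$.

\section{Binary cubics and the image Milnor number}\label{sec:cubics}

\subsection{The equivariant unfolding}

For $u=(u_0,u_1,u_2,u_3)\in V=\C^4$ define $q_u:\C^2\to\C^3$ by
\[
q_u(x)=x^2+u(x),\qquad x^2=(x_1^2,x_1x_2,x_2^2),
\]
\[
u(x)=(u_1x_1+u_0x_2,\ -u_2x_1-u_1x_2,\ u_3x_1+u_2x_2).
\]
Identify $\C^3$ with $S^2\C^2$. Then $V$ is the kernel of the contraction $\operatorname{Hom}(\C^2,S^2\C^2)\to\C^2$, and it is complementary to the span of the two partial derivatives of $x^2$. Hence $F(u,x)=(u,q_u(x))$ is Mather's stable unfolding of $x^2$. It is stable everywhere, by homogeneity.

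The group $G=GL_2(\C)$ acts on $V$, and $q_{gu}(gx)=g\,q_u(x)$. We identify $u$ with the cubic
\[
u[x]=u_0x_2^3+3u_1x_1x_2^2+3u_2x_1^2x_2+u_3x_1^3,\qquad (gu)[gx]=(\det g)^2\,u[x].
\]
The matrix $\diag(\alpha,\beta)$ multiplies $u_0,\dots,u_3$ by $\alpha^2/\beta,\ \alpha,\ \beta,\ \beta^2/\alpha$. The Lie algebra $\fg$ is spanned by the Euler field and by the three fields
\begin{equation}\label{eq:sl2}
u_0\partial_1+2u_1\partial_2+3u_2\partial_3,\quad
3u_1\partial_0+2u_2\partial_1+u_3\partial_2,\quad
3u_0\partial_0+u_1\partial_1-u_2\partial_2-3u_3\partial_3,
\end{equation}
which span $\fsl_2$.

There are four orbits: $O_0=\{0\}$, the nonzero cubes $O_1$, the cubics $O_2$ with exactly two distinct roots, and $O_3=\{\Delta\ne0\}$. The stabiliser of $x_2^3$ retracts onto $\{\diag(\lambda,\lambda^2)\}$, and that of $x_1x_2^2$ is $\{\diag(1,\lambda)\}$. Since the determinant identifies $\pi_1(G)$ with $\Z$, we have
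\begin{equation}\label{eq:pi1}
\pi_1(O_0)=1,\qquad\pi_1(O_1)=\Z/3,\qquad\pi_1(O_2)=1 .
\end{equation}
For $u\notin O_3$ the determinant is nonconstant on the stabiliser of $u$, so $\fg u=\fsl_2u$.

A smooth map $\gamma:B\to V$ is \emph{transverse} at $y$ if $\im d\gamma_y+\fg\gamma(y)=V$. It is \emph{admissible} if $0$ is a regular value of $(y,x)\mapsto\gamma(y)[x]$ on $B\times(\C^2\setminus0)$. A transverse map is admissible, because all elements of $\fg u$ vanish at a multiple root of $u$. We put
\[
f_\gamma(y,x)=(y,q_{\gamma(y)}(x)),
\]
so that $f_A=f_{\gamma_A}$.

Admissibility controls the double points. For $x\ne0$, the equation $q_u(c+x)=q_u(c-x)$ reads
\begin{equation}\label{eq:double}
(2c_1x_1,\ c_1x_2+c_2x_1,\ 2c_2x_2)+u(x)=0 .
\end{equation}
The first term is injective in $c$, and its image is the kernel of $Y\mapsto x_2^2Y_1-2x_1x_2Y_2+x_1^2Y_3$. So \eqref{eq:double} is solvable if and only if $u[x]=0$. The solution $c$ is then unique, linear in $u$, and unchanged when $x$ is scaled. If $\gamma$ is admissible, the double-point equations of $f_\gamma$ are submersive, and so any two immersed branches meet transversally.

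\subsection{The equation of the image}

Let $E(u,Y)$ be a reduced equation of the image of $F$. It is semi-invariant under $G$, with character a positive power of the determinant.

\begin{lemma}\label{lem:steiner}
If $u\notin O_3$, all critical points of $E(u,\cdot)$ lie on its zero set. If $u\in O_3$, exactly one critical point $Y(u)$ lies off the zero set, and it is nondegenerate. The map $Y(u)$ is a homogeneous quadratic polynomial, and $E(u,Y(u))$ is a nonzero multiple of a positive power of $\Delta$.
\end{lemma}

\begin{proof}
For $u\notin O_3$, a one-parameter subgroup of the stabiliser with nonconstant determinant gives an Euler relation for $E(u,\cdot)$. This proves the first claim.

The map $(a,b)\mapsto(a^2,b^2,(1-a-b)^2)$ becomes some $q_u$ after affine changes of coordinates. Its image is the Steiner surface
\[
E=W^2-64e_3,\qquad W=(1-e_1)^2-4e_2,
\]
where the $e_i$ are the elementary symmetric functions of $Y_1,Y_2,Y_3$. For $\{i,j,k\}=\{1,2,3\}$ one has
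\[
\partial_iE-\partial_jE=8(Y_i-Y_j)(W+8Y_k).
\]
So the coordinates of a critical point are not pairwise distinct. If $Y_1=Y_2\ne Y_3$, then $W=-8Y_1$ and $\partial_3E=32Y_1(1-Y_3)=0$, and hence $E=64Y_1^2(1-Y_3)=0$. On the diagonal, $E=(1-Y_1)^3(1-9Y_1)$. Its only critical point with nonzero value is $Y_1=1/3$, and this is nondegenerate on the diagonal. It is nondegenerate in the other two directions because $W+8Y_1=4/3$ there. By the first claim this $u$ lies in $O_3$, and equivariance gives the second claim.

The map $Y:O_3\to S^2\C^2$ is equivariant, and so is the Hessian covariant. At $u=x_1^3+x_2^3$ both are fixed by $\diag(\omega,\omega^{-1})$, where $\omega=e^{2\pi i/3}$. The fixed space is a line, so $Y$ is a multiple of the Hessian. Finally $E(u,Y(u))$ is a polynomial which vanishes at $0$ and nowhere on $O_3$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The derivative of $\gamma_A$ is onto unless $A_z=0$. In that case its image is the kernel of $du_2-A_s\,du_0$. On the fields \eqref{eq:sl2} and the Euler field this form takes the values
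\begin{equation}\label{eq:values}
2u_1,\qquad u_3-3u_1A_s,\qquad-(A+3sA_s),\qquad A-sA_s .
\end{equation}
So $\gamma_A$ fails to be transverse exactly where
\begin{equation}\label{eq:criterion}
u_1=u_3=0,\qquad A=sA_s=0,\qquad A_z=0 .
\end{equation}
Thus $\gamma_A$ is transverse off the origin, and $\gamma_{A-t}$ is transverse near the origin for small $t\ne0$. Also $\gamma_A$ is admissible near $0$, since $\im d\gamma_A(0)$ contains $x_1^3$ and $x_2^3$.

If a holomorphic map $\gamma$ is transverse at $y$, then $(g,y')\mapsto g\gamma(y')$ is a submersion at $(1,y)$. The pull-back of $F$ by this submersion is stable, and it is a trivial unfolding of $f_\gamma$. So $f_\gamma$ is stable over $\{y\}\times\C^3$. Over a point $(0,Y)$ of its image with $Y\ne0$, the map $f_A$ has two immersed branches, which are transverse by admissibility. Hence $f_A$ is $\cA$-finite by (MG), and $f_{A-t}$ is a stabilisation.

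By (Si), Lemma~\ref{lem:steiner} and the Morse lemma with parameters, $\muI(f_A)$ is the total Milnor number of the critical points of $\Delta\circ\gamma_{A-t}$ off its zero set. On $O_3$ we have $\ker d\Delta=\fsl_2u$. So by \eqref{eq:values} the Jacobian ideal at these points is
\[
(u_1,\ u_3,\ A_z,\ A-t+3sA_s).
\]
At a zero of this ideal $\Delta$ is a nonzero constant times $s(A-t)^3$. This does not vanish for $t\ne0$, by \eqref{eq:criterion}. So $\muI(f_A)$ is the intersection number at $0$ of $A+3sA_s$ with the complete intersection curve $\Gamma=\{A_z=0\}$.

On a branch of $\Gamma$ write $s=\tau^i$ and $A=c\tau^j+\cdots$, with $c\ne0$ and $i,j>0$. Then $sA_s=(j/i)c\tau^j+\cdots$, so $A+3sA_s$ and $sA_s$ have the same order. Therefore
\[
\muI(f_A)=\Gamma\cdot\{A_s=0\}+\Gamma\cdot\{s=0\}=\mu(A)+\mu(A|_{s=0}).\qedhere
\]
\end{proof}

\section{Links and cobordisms}\label{sec:links}

\subsection{The link of a good map}

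Let $B$ be a compact oriented manifold of dimension $2m$ with boundary $\Sigma$. A smooth map $\gamma:B\to V$ is \emph{good} if it is admissible and $\gamma|_\Sigma$ is transverse. For any space mapping to $V$, a subscript $i$ denotes the preimage of $O_i$. These preimages are its \emph{strata}. A critical point of a real function on such a space means a critical point of its restriction to a stratum.

We write $\gamma\sim\gamma'$ for the equivalence relation on good maps generated by diffeomorphisms, homotopies through good maps, and \emph{gauge transformations} $\gamma\mapsto g\gamma$ with $g:B\to G$ smooth.

Give the pair $(V\times\C^3,\im F)$ its canonical Whitney stratification, which is $G$-invariant, and pull it back to $B\times\C^3$. Let $D_R\subset\C^3$ be the ball of radius $R$. The \emph{link} $L(\gamma)$ is the stratified space $\partial(B\times D_R)$ for large $R$.

\begin{lemma}\label{lem:link}
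Up to stratum-preserving homeomorphism, $L(\gamma)$ is independent of large $R$ and depends only on the equivalence class of $\gamma$.
\end{lemma}

\begin{proof}
The map $\gamma\times\mathrm{id}$ is transverse to the strata on $\Sigma\times\C^3$, since they are $G$-invariant. Where $|Y|$ is large compared with $\max|\gamma|^2$, the image of $f_\gamma$ consists of one or two immersed branches, because this holds for $q_0$ off the origin. The double locus is $\{\gamma(y)[x]=0\}/\pm$. It is smooth over $B$ and over $\Sigma$, by admissibility. On the source and on the double locus we have $Y=x^2+O(|x|)$, and scaling $x$ shows that $|Y|$ is a submersion there.

So both faces of $\partial(B\times D_R)$, and their common corner, are transverse to the strata for all large $R$. This holds uniformly in compact families, and also for a Hermitian norm on $\C^3$ which depends on $y$. A gauge transformation amounts to a change of that norm. Thom's isotopy lemma now applies.
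\end{proof}

Let $\R_{>0}$ act on $\C^m$ with positive weights, and on $V$ and $\C^3$ through a diagonal subgroup of $G$ with positive exponents. Let $B\subset\C^m$ be a ball whose boundary meets every nonzero orbit once and transversally. For a holomorphic germ $\gamma$ put $\gamma^\rho(y)=\rho^{-1}\cdot\gamma(\rho\cdot y)$.

\begin{lemma}\label{lem:cone}
Suppose that $f_\gamma$ is $\cA$-finite, that $\gamma^\rho|_B$ is good for all small $\rho>0$, and that $\gamma^\rho$ converges to an admissible map as $\rho\to0$. Then the link $L(\gamma^\rho|_B)$ determines $f_\gamma$ up to topological $\cA$-equivalence.
\end{lemma}

\begin{proof}
The limit is equivariant, so its restriction to $\Sigma$ is admissible too. Hence one radius $R$ serves for all small $\rho$ in the previous proof. The boundaries of the nested neighbourhoods $\rho\cdot(B\times D_R)$ are then transverse to the strata. So the germ $(\C^{n+1},\im f_\gamma)$ is the stratified cone over the link.

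The map $f_\gamma$ is the normalisation of its image. The normalisation is determined topologically by the image and its smooth part: the points over a given point are the local components of the smooth part. Hence a stratum-preserving homeomorphism of targets lifts to the sources.
\end{proof}

\subsection{A product criterion}

Let $C$ be a compact cobordism from $\partial_-C$ to $\partial_+C$, possibly with a side boundary. Let $\gamma:C\to V$ be transverse on $C$ and on all its faces and corners. A \emph{height function} is a smooth map $t:C\to[0,1]$ with $t^{-1}(0)=\partial_-C$ and $t^{-1}(1)=\partial_+C$ which has no critical points on the strata of $C$ or of its side. Part (b) below is a case of the theorem of \cite{BQ75}. We include the proof.

\begin{lemma}\label{lem:product}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $C$ has a height function, then $C\cong\partial_-C\times[0,1]$ in such a way that $\gamma(y,t)=g(y,t)\gamma(y,0)$ with $g$ smooth. In particular, attaching such a cobordism to the whole boundary of a good map does not change its equivalence class.
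\item Suppose that the strata $C_i$ are connected of dimension at least $6$, that each $\partial_-C_i\subset C_i$ is a homotopy equivalence, and that each $\partial_+C_i\subset C_i$ induces an isomorphism on $\pi_1$. Suppose that $\mathrm{Wh}(\pi_1C_i)=0$ for $i\le2$, and that for small $\varepsilon$ the inclusion of the lower end in $\{|\Delta\circ\gamma|\ge\varepsilon\}$ is simple. Then a height function given near the side extends to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bundle map $TC\oplus\fg\to V\oplus\R$, $(\xi,X)\mapsto(d\gamma(\xi)-X\gamma,\ dt(\xi))$, is onto. Choose a smooth section mapping to $(0,1)$, with $\xi$ tangent to the side, and integrate it.

(b) Suppose that $t$ has been defined near the side and near the strata $C_j$ with $j<i$, without critical points on them. The bundle map in (a) is onto near these strata. Its flow identifies a neighbourhood of them with $U\times[0,1]$, preserving strata. Here $U\subset\partial_-C$ can be taken to be $\{\varrho\circ\gamma\le\varepsilon\}$, where $\varrho\ge0$ is a real polynomial vanishing exactly on $\bigcup_{j<i}O_j$.

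For small $\varepsilon$, the complement in $C_i$ of the interior of $U\times[0,1]$ is a compact deformation retract of $C_i$, and $t$ gives a product structure on its side. By Poincar\'e duality it is an $h$-cobordism. For $i\le2$ its torsion vanishes. For $i=3$ we can choose $X\in\fsl_2$, because $\fg u=\fsl_2u$ on the discriminant. The flow then preserves $\Delta\circ\gamma$, so with $\varrho=|\Delta|^2$ the torsion vanishes by hypothesis. The $s$-cobordism theorem extends $t$ over $C_i$, and we extend it smoothly to a neighbourhood.
\end{proof}

\section{Local models}\label{sec:local}

\subsection{Two slices}

For $i=0,1$ we use a slice $S$ transverse to $O_i$. It has an origin $o\in O_i$, affine coordinates $(v,\ell)$ centred at $o$, and a one-dimensional torus in $G$ which acts on it with positive weights.
\begin{center}
\begin{tabular}{@{}cccccccc@{}}
\toprule
$i$ & $S$ & $v$ & $\ell$ & torus & weight of $\ell$ & $c=\dim_\C S$ & $k=m-c$\\
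\midrule
$0$ & $V$ & $(u_0,u_1,u_3)$ & $u_2-u_0$ & $\diag(\lambda,\lambda)$ & $1$ & $4$ & $d$\\
$1$ & $\{(1,0,u_2,u_3)\}$ & $u_3$ & $u_2$ & $\diag(\lambda,\lambda^2)$ & $2$ & $2$ & $d+2$\\
\bottomrule
\end{tabular}
\end{center}
The following observation is the source of the numbers $3$ and $4$.
\begin{equation}\label{eq:loops}
\parbox{0.85\textwidth}{The loop $\lambda_\theta$ in the torus whose determinant is $e^{6\sqrt{-1}j\theta}$ multiplies $\ell$ by $e^{3\sqrt{-1}j\theta}$ if $i=0$, and by $e^{4\sqrt{-1}j\theta}$ if $i=1$.}
\end{equation}

\begin{lemma}\label{lem:slice}
\begin{enumerate}[label=\textup{(\alph*)}]
\item At each $u\in S\setminus\{o\}$, the $v$-directions and $\fg u$ span $V$.
\item If $u\in S$ and $x\ne0$ is a root of $u$, the derivative of $u[x]$ with respect to $v$ is nonzero.
\item Up to homotopy, $S\cap O_3$ is obtained from $S\cap O_3\cap\{\ell=1\}$ by attaching one cell, of dimension $c$.
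\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i=0$ this is \eqref{eq:criterion} with $A=s$. For $i=1$, the span of $\partial_3$ and $\fg u$ contains $\partial_0$, $\partial_1$, $u_2\partial_2$ and $u_3\partial_2$.

(b) For $i=0$ the $v$-directions contain $x_1^3$ and $x_2^3+3x_1^2x_2$, which have no common root. For $i=1$ the $v$-direction is $x_1^3$, and every root of $u$ has $x_1\ne0$.

(c) For $i=0$ apply (DP) to the union of the discriminant and the hyperplane at infinity in $\PP^4$. The hyperplane $\ell=1$ is transverse by (a). Both $O_3$ and $\PP(O_3)$ have Euler characteristic zero, and $O_3\cap\{\ell=1\}\cong\PP(O_3)\setminus\{\ell=0\}$. So the number of cells is $\chi(\PP(O_3)\cap\{\ell=0\})$. This set is the complement of a tricuspidal quartic in $\PP^2$, so the number is $3-2=1$.

For $i=1$ the space is the complement of a cusp in $\C^2$, a classifying space for the braid group $\langle a,b\mid aba=bab\rangle$. Its section by $\ell=1$ is a twice-punctured line carrying $a$ and $b$. The presentation complex is aspherical, because the single relator is not a proper power.
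\end{proof}

\subsection{Charts and the insertion of knots}\label{sec:charts}

Let $\gamma:B\to V$ be admissible. We arrange that on a collar of $\Sigma$ it is independent of the collar coordinate, up to gauge. For a good map this takes a homotopy, and for a weighted homogeneous map it is automatic.

A \emph{chart of type $i$} is an oriented codimension-zero embedding $\{|v|\le1\}\times Q\to\Sigma$, with $Q$ compact of dimension $2k+1$, on which
\[
\gamma(v,y)=g(v,y)\cdot(v,\psi(y)),\qquad g(v,y)\in G,\quad(v,\psi(y))\in S,\quad|\psi|\le\varepsilon_0 .
\]
Here $\varepsilon_0$ is a small constant. A small radius in $v$ can be normalised to $1$ by the torus.

Let $\psi'$ agree with $\psi$ near $\partial Q$ and satisfy $|\psi'|\le\varepsilon_0$. To \emph{replace $\psi$ by $\psi'$} is to add $\psi'-\psi$ to the coordinate $\ell$, cut off near $|v|=1$ and along the collar. The added function is small, and so is its derivative in $v$. By Lemma~\ref{lem:slice}(b) the new map is admissible. By Lemma~\ref{lem:slice}(a) it is transverse on the chart whenever $0$ is a regular value of $\psi'$.

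The same applies to any added function which is small together with its $v$-derivative and equals $\psi'-\psi$ near $v=0$ on $\Sigma$. Such functions form a convex set. So, when the result is good, its equivalence class depends only on the homotopy class of $\psi'$ among functions with regular value $0$, relative to $\partial Q$.

Now let $\gamma$ be good, with $\Sigma_0$ and $\Sigma_1$ nonempty and connected. The map $G\times S\to V$ is a submersion. So near a point of $\Sigma_i$ we can write $\gamma=g\cdot(v,\zeta)$, and $(v,\zeta)$ is a submersion by transversality. This gives a \emph{standard chart}, in which $Q$ is a ball in $\C\times\R^{2k-1}$ and $\psi=\zeta$. For a knot $J$ in $S^{2k+1}$, let
\[
\gamma\,\#_i\,J
\]
be obtained by replacing $\zeta$ by a small rescaled copy of a function representing $J$. Any two germs of standard charts are joined by a path, since $\Sigma_i$ and the stabiliser of $o$ are connected. So the equivalence class of $\gamma\#_iJ$ depends only on $\gamma$ and the isotopy class of $J$. The two strata remain connected, insertions commute, and $(\gamma\#_iJ)\#_iJ'\sim\gamma\#_i(J\#J')$.

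\subsection{Profiles}

A \emph{profile} is a smooth real function $a(\theta,r)=r_1+b(\theta,r)$ on $S^1\times\R^l$, where $b$ has compact support and $0$ is a regular value of each $a(\theta,\cdot)$. Put $b_\delta(\theta,r)=\delta\,b(\theta,r/\delta)$. Let $Z$ be a Euclidean space, or $S\times\R$ with its stratification. For functions $\sigma:Z\to\R$ and $\chi:Z\to[0,1]$ consider the domain
\begin{equation}\label{eq:domain}
X(\sigma,\chi)=\{r_1+\sigma+\chi\,b_\delta\le0\}\subset Z\times S^1\times\R^l .
\end{equation}
We assume that $\chi$ has compact support, or that $\sigma$ exceeds a positive constant outside a compact set. Then, apart from a compact set, the boundary of the domain is the graph $r_1=-\sigma$. We call the domain \emph{regular} if $0$ is a regular value of its defining function on every stratum.

\begin{lemma}\label{lem:profile}
\begin{enumerate}[label=\textup{(\alph*)}]
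\item Suppose that the critical points of $\sigma$ in $\operatorname{supp}\chi$ at which $|\sigma|$ is small all have $\sigma=0$, and that $\chi=1$ near them. Then $X(\sigma,\chi)$ is regular for small $\delta$. The same holds for a compact family satisfying the hypothesis uniformly.
\item Suppose that $0$ is the only critical value of $\sigma$ in $[-\eta,\eta]$, and that $P=\{\sigma\le-\eta\}$ and $W=\{\sigma\le\eta\}$ are compact. Put $\Omega=\{r_1+b_\delta\le0\}$ and $\Omega_\pm=\{r_1\le\pm\eta\}$. For small $\delta$, the domain $X(\sigma,1)$ can be deformed through regular domains to
\[
X(P,W)=(Z\times\Omega_-)\cup(W\times\Omega)\cup(P\times\Omega_+),
\]
with its corners rounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Off the support of $\chi b_\delta$, differentiate in $r_1$. At a boundary point in the support we have $\sigma=O(\delta)$. Near the critical points of $\sigma$ we have $\chi=1$; there either $d\sigma\ne0$, or $\sigma=0$ and we use that $0$ is a regular value of $a$. Elsewhere $d\sigma$ is bounded below on the strata, while $b_\delta\,d\chi=O(\delta)$.

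(b) Let $\tau:\R\to[-\eta,\eta]$ be a smooth step function. It equals $-\eta$ on $(-\infty,-\eta]$, equals $0$ on a slightly shortened copy of $[-\eta,\eta]$, equals $\eta$ on $[\eta,\infty)$, and has positive derivative in between. Then $X(\tau\circ\sigma,1)$ is the rounded domain $X(P,W)$. Along the linear homotopy from $\sigma$ to $\tau\circ\sigma$, every critical value is $0$ or has modulus at least $\eta$. All such numbers are regular values of $r_1+b_\delta$.
\end{proof}

Let $\kappa$ be a nondegenerate real quadratic form on $Z$, and let $\chi$ be a bump function at the origin. The defining function of $X(\kappa,\chi)$ is again a profile, once $r_1+\kappa$ is taken as the first coordinate. We call it the \emph{suspension} of $a$ by $\kappa$. By Lemma~\ref{lem:profile}(a) it is well defined up to homotopy of profiles, and suspension by $\kappa$ and then by $\kappa'$ is suspension by $\kappa\oplus\kappa'$. Suspension raises the indices of the handles of $\{a(\theta,\cdot)\le0\}$ by the index of $\kappa$. It preserves the monodromy on their homology.

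\subsection{The model knots}

Let $\Phi$ be the $35$th cyclotomic polynomial. It has degree $24$, it is reciprocal, and $\Phi(1)=1$. Let $\mathsf C\in SL_{24}(\Z)$ be its companion matrix.

Take a half-space in $\R^4$ with $24$ one-handles attached. An elementary matrix on its first homology is realised by a handle slide, and any two systems of one-handles in $\R^4$ are isotopic. So there is a compactly supported loop of such domains with monodromy $\mathsf C$. Let $a^\circ$ be a profile on $S^1\times\R^4$ which defines this loop.

For $k\ge5$ let $a^{(k)}=r_1+b^{(k)}$ be the suspension of $a^\circ$ by a form of index $k-2$ in $2k-5$ variables. It lives on $S^1\times\R^{2k-1}$, and its sublevel sets have $24$ handles of index $k-1$. We choose it invariant under orthogonal transformations of the positive variables of the form.

Embed $S^1\times\R^{2k-2}$ in $\R^{2k-1}$ in the standard way, with coordinates $(\theta,r_2,\dots,r_{2k-1})$. Let $e\ge1$. On the part of $\C\times\R^{2k-1}$ over this set write $\zeta=e^{\sqrt{-1}e\theta}(r_1+\sqrt{-1}r_0)$, and replace $\zeta$ by
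\begin{equation}\label{eq:model}
\psi=e^{\sqrt{-1}e\theta}\big(r_1+\chi(r_0)\,b^{(k)}(\theta,r)+\sqrt{-1}r_0\big).
\end{equation}
Call the closure of the zero set in $S^{2k+1}$ the knot $J_k(e)$.

\begin{lemma}\label{lem:model}
$J_k(e)$ is a simple knot with Alexander module $(\Lambda/\Phi(t^e))^2$. Its Blanchfield form is isomorphic to its negative.
\end{lemma}

\begin{proof}
For fixed $\theta$, the two regions $\{a^{(k)}<0\}$ and $\{a^{(k)}>0\}$ of $\R^{2k-1}$ are homotopy equivalent to bouquets of $24$ spheres of dimension $k-1$. By Alexander duality their monodromies are $\mathsf C$ and its inverse transpose. Let $\mathsf T$ be the direct sum of the two. It is the monodromy on the middle homology of their common boundary, and $\mathsf T-1$ is invertible. By the Wang sequence the zero set is a homotopy sphere.

For fixed $\theta$, the complement of the zero set in $\R^{2k}$ consists of the half-spaces $\pm r_0>0$, joined along these two regions. It is homotopy equivalent to the wedge of a circle and $48$ spheres of dimension $k$. Going around $S^1$ acts on $H_k$ of its infinite cyclic cover by $t^{\pm e}\mathsf T$. So the knot is simple, with Alexander module $\operatorname{coker}(t^{\pm e}\mathsf T-1)$. Both summands of $\mathsf T$ are multiplication by a primitive $35$th root of unity on the ring it generates, since the inverse different of that ring is principal. This gives the stated module.

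Reflection in a suspension variable preserves $\psi$, so the knot is its own mirror.
\end{proof}

\section{Moving a knot from one stratum to another}\label{sec:exchange}

\begin{theorem}[exchange]\label{thm:exchange}
Let $\gamma:B\to V$ be good, with $\Sigma_0$ and $\Sigma_1$ nonempty and connected. For every $j\ge1$,
\[
\gamma\,\#_0\,J_d(3j)\ \sim\ \gamma\,\#_1\,J_{d+2}(4j).
\]
\end{theorem}

\begin{proof}
Choose a compact neighbourhood $U\subset\Sigma$ of a point of $\Sigma_0$ on which $\gamma$ is the projection $(\text{ball in }V)\times(\text{disc})\to V$. Then $U_i\simeq O_i$ for all $i$. Both knots will be inserted in the interior of $U$.

Until Step~5 we treat the two sides together. Let $S,c,k$ be the data of the relevant slice, let $e$ be $3j$ or $4j$, and let $\lambda_\theta$ be the loop of \eqref{eq:loops}. Write $a^{(k)}$ as the suspension by $w^2$ of a profile $a=r_1+b$ on $S^1\times\R^{2k-2}$. The part of the standard chart over $S^1\times\R^{2k-2}$ has coordinates
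\[
(u,w,\theta,r_2,\dots,r_{2k-2}),\qquad u\in S\text{ near }o,\qquad\text{in which}\quad\gamma=g\,\lambda_\theta\,u .
\]
Here $g$ is defined on a ball. We may take $\det g$ constant, because $SL_2\times S\to V$ is a submersion at $(1,o)$.

\emph{Step 1 (the insertion as a domain).} Replace a collar of $\Sigma$ by $\Sigma\times\R$, with $\gamma$ constant along $\R$, and call the outward coordinate $r_1$. A domain \eqref{eq:domain} with $Z=S\times\R_w$ then defines a domain in this enlarged manifold: where its boundary is a graph, continue it by any graph over the rest of $\Sigma$. If the domain is regular, the restriction of $\gamma$ to it is good. A deformation through regular domains gives an equivalence of good maps. We use the same symbol for a domain and for the restriction of $\gamma$ to it.

We claim that the insertion of $J_k(e)$ is equivalent to $X(w^2-\re\ell,\chi)$, where $\chi$ is a bump function at $(o,0)$. Replace the two coordinates $(\re\ell,\ r_1)$ by
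\[
\big(\re\ell-\chi b_\delta,\ \ r_1+w^2-\re\ell+\chi b_\delta\big).
\]
For small $\delta$ this is a diffeomorphism: the sum of the new coordinates determines $r_1$, and then $\re\ell$ is determined because $b_\delta\,d\chi$ is small. In the new coordinates the domain is the original $B$. The map $\gamma$ is changed by adding $e^{\sqrt{-1}e\theta}\chi b_\delta$ to the $\ell$-coordinate of $\lambda_\theta u$. This function is small together with its $v$-derivative, and on the boundary it produces \eqref{eq:model}. The claim follows from \S\ref{sec:charts}.

\emph{Step 2 (localisation).} Let $\varrho=|u|^6$ for the first slice and $\varrho=|u_2|^6+|u_3|^4$ for the second. If the weights are normalised so that $\ell$ has degree $1$, then $\varrho$ has degree $6$. Put
\[
\sigma=w^2-\re\ell+L\varrho,\qquad L>0 .
\]
At a critical point other than $(o,0)$, the Euler field gives $\re\ell=6L\varrho$, and so $\sigma=-5L\varrho<0$. There are finitely many critical values, and changing $L$ only rescales the picture. By Lemma~\ref{lem:profile}(a) we may increase $L$ from $0$ to a large value, and then deform $\chi$ to $1$.

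Choose $\eta>0$ so small that $0$ is the only critical value in $[-\eta,\eta]$. Put $P=\{\sigma\le-\eta\}$ and $W=\{\sigma\le\eta\}$. These are compact and lie in the chart. By Lemma~\ref{lem:profile}(b), the insertion is equivalent to $X(P,W)$.

\emph{Step 3 (one handle in the open stratum).} The function $\sigma$ is convex along each weighted ray of $S$, and in $w$. So $W_3\simeq S\cap O_3$, and
\[
P_3\simeq\{\sigma<0\}_3\simeq S\cap O_3\cap\{\re\ell>0\}\simeq S\cap O_3\cap\{\ell=1\},
\]
compatibly with the inclusions. By Lemma~\ref{lem:slice}(c) there is a map $(D^c,\partial D^c)\to(W_3,P_3)$ such that $P_3\cup D^c\to W_3$ is a homotopy equivalence.

Move this disc into $\{w=0,\ \sigma<\eta\}$. Then increase $w$ where necessary until $\sigma\ge-\eta$, so that its boundary lies in $\partial P$. Since $\dim_\R Z=2c+1$, a small perturbation makes it an embedded disc which meets $P$ only along its boundary. Let $W'\subset\operatorname{int}W$ be the union of $P$, a thin collar, and a thin handle around this disc. Then $W'_3\subset W_3$ is a homotopy equivalence.

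There is a function $\sigma'$ with $\{\sigma'\le-\eta\}=P$ and $\{\sigma'\le\eta\}=W'$ which has exactly one critical point between these levels. It is a Morse point $(u_*,w_*)$ of index $c$ in the open stratum, with value $0$. By Lemma~\ref{lem:profile}(b), $X(P,W')\sim X(\sigma',1)$.

\emph{Step 4 (the rest is a product).} We show that $X(P,W')\sim X(P,W)$. Push the smaller domain down slightly, and let $C$ be the part over $U$ of the region between the two boundaries. Near the side of $C$, and outside $U$, this region lies between two graphs, and a rescaling of $r_1$ is a height function. So it suffices to check the hypotheses of Lemma~\ref{lem:product}(b).

The domain $\Omega$ has dimension $2k-1$ and is obtained from $\Omega_-$ by attaching handles of indices $k-1$ and $k$. Their cores and cocores have codimension at least three. Each of our two domains is the region under a graph, with the products of these handles with $W\setminus\operatorname{int}P$, respectively $W'\setminus\operatorname{int}P$, attached. By general position, the $i$th stratum of either domain over $U$, and that of its upper boundary, is connected with fundamental group $\pi_1(U_i)=\pi_1(O_i)$. By van Kampen's theorem the same holds for $C_i$, and both ends induce isomorphisms.

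By excision, the homology of $(C_i,\partial_-C_i)$ with coefficients in $\Z[\pi_1O_i]$ is that of
\begin{equation}\label{eq:pair}
(W_i,W'_i)\times(\Omega,\Omega_-).
\end{equation}

Let $i\le2$. The determinant of $\lambda_\theta$ has degree $6j$, so by \eqref{eq:pi1} the loop $\lambda_\theta u$ is null-homotopic in $O_i$. Hence the coefficient system comes from the first factor of \eqref{eq:pair}. By the Wang sequence, $H_*(\Omega,\Omega_-;\Z)$ consists of the kernel and cokernel of $\mathsf C-1$. Both vanish, because $\Phi(1)=1$. So \eqref{eq:pair} is acyclic, and $\partial_-C_i\subset C_i$ is a homotopy equivalence. The Whitehead groups vanish by \eqref{eq:pi1}.

Let $i=3$. Now the first factor of \eqref{eq:pair} is given by a homotopy equivalence. This remains so on the compact parts $|\Delta|\ge\varepsilon$ for small $\varepsilon$. Since $\chi(\Omega,\Omega_-)=0$, the torsion vanishes by (KS). So Lemma~\ref{lem:product} applies.

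\emph{Step 5 (comparison).} We have shown that the insertion is equivalent to $X(\sigma',1)$. By Lemma~\ref{lem:profile}(a), we may replace $1$ by a bump function supported in a Morse chart at $(u_*,w_*)$. The domain is then the region under a graph, except over a tubular neighbourhood $S^1\times\R^{2m-2}$ of a circle in $U_3$. There it is defined by the suspension of $a$ by a form of index $c$. This is the suspension of $a^\circ$ by a form of index $k-2+c=m-2$. So it is the same profile $a^{(m)}$ for both sides of the theorem.

The image of the circle under $\gamma$ is freely homotopic in $O_3$ to $\lambda_\theta u_*$. By \eqref{eq:loops} the two loops $\lambda_\theta$ are homotopic in $G$, and $O_3$ is connected. So the two circles are homotopic in $U_3$, and hence isotopic. After this isotopy, the two tubular neighbourhoods differ by a loop in $O(2m-2)$. Up to homotopy the loop lies in the group $O(2)$ acting on two positive suspension variables, and that group preserves the profile.

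Thus the two domains are isotopic through domains whose boundaries are graphs except over a compact subset of the open stratum. All such domains are regular.
\end{proof}

\section{The Iomdin series and its knots}\label{sec:series}

\subsection{Existence and Milnor numbers}

\begin{lemma}\label{lem:exist}
For large $h$ there are polynomials $A_0$ and $\beta_p$ satisfying \textup{(A1)--(A3)}.
\end{lemma}

\begin{proof}
On $z_0=1$, the weighted homogeneous polynomials of degree $D$ give all polynomials of weighted degree at most $D$. So the jets in (A1) and (A2) can be prescribed.

Let $g$ run through weighted homogeneous generators of the ideal of the union of the orbit closures. Since $3\mid D$, we can multiply $g^{3K}$ by a power of any one variable to reach degree $D$. These products have zero jets at the points $p$, and they have no common zero off the orbit closures. Add a generic combination of them to $A_0$. By Sard's theorem, $0$ becomes a regular value of $A_0$ and of $A_0|_{s=0}$ off the orbit closures. The Euler relation excludes other critical values.
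\end{proof}

\begin{proof}[Proof of Theorem~B(a)]
Consider more generally $A=A_0-\sum\beta_pP_p(z_0)$, where the $P_p$ are nonzero polynomials of bounded degree vanishing at $0$. For bounded coefficients there is a fixed neighbourhood of the origin in which all nonzero critical points of $A$ lie in thin conical neighbourhoods of the critical orbits of $A_0$. These are the orbits of type~$1$.

In coordinates $(z_0,\xi)$ adapted to such an orbit,
\[
A=z_0^D\big(\varphi(\xi)+R(\xi,z_0)-P_p(z_0)\big),\qquad R\in(\xi)^K,
\]
where $\varphi$ is $\varphi_p$ plus one square. By the choice of $K$, the $\xi$-derivatives of $\varphi+R$ generate the Jacobian ideal of $\varphi$. So the nonzero critical points are given by $\xi=0$ and $(z_0^DP_p)'=0$, and a simple root has Milnor number $\mu(\varphi_p)$.

Hence the origin is an isolated critical point. Its Milnor number is a constant $\mu_*$ on the connected set where all $P_p'(0)\ne0$. Deform $z_0^{N_p}$ to $z_0^{N_p}+\tau z_0$. Then $N_p-1$ simple roots leave the origin, and conservation of the Milnor number gives
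\[
\mu(A_N)=\mu_*+\sum_{p\text{ of type }1}(N_p-1)\,\mu(\varphi_p).
\]
The same argument applies to $A|_{s=0}$ and the points of type $0$. Now use Theorem~A.
\end{proof}

\subsection{A knot made from a fibred knot}\label{sec:spin}

Let $\mathcal K\subset S^{2k-1}$ be a simple fibred knot with pages $F_\theta$ and homological monodromy $T$. Let $\nu$ and $N$ be positive integers such that $T^\nu-1$ and $T^N-1$ are invertible over $\Z$.

In $S^1\times B^{2k}$ take the union of the sets $\{\theta\}\times F_{N\theta}$, with their interiors pushed into the ball. Its boundary is $S^1\times\mathcal K$. Define it near the boundary by $e^{\sqrt{-1}\nu\theta}\varphi$, where $\arg\varphi$ is the fibration of $\mathcal K$. Attach a $2$-handle $D^2\times D^{2k-3}\times D^2$ along $S^1\times\{\mathrm{pt}\}\subset S^1\times\mathcal K$, in such a way that this function extends as the last coordinate. We obtain a ball $Q$ of dimension $2k+1$ with a function $\psi_N$, whose germ along $\partial Q$ does not depend on $N$.

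If $\mathcal K$ is the link of a singularity $\varphi$, Milnor's comparison of the two fibrations \cite{Mil68} shows that on $S^1\times B^{2k}$ we may take
\begin{equation}\label{eq:psiN}
\psi_N=e^{\sqrt{-1}\nu\theta}\big(\varphi(\xi)-\varepsilon\chi(\xi)e^{\sqrt{-1}N\theta}\big).
\end{equation}
All eigenvalues of the monodromy of $\varphi_l$ have order divisible by $35$. So for $\varphi_l$ the invertibility conditions hold whenever $\nu$ and $N$ are prime to $35$.

\begin{lemma}\label{lem:spin}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The zero set of $\psi_N$ meets $\partial Q$ in an unknotted sphere. Capping off gives a simple knot $J(\mathcal K;\nu,N)$ in $S^{2k+1}$.
\item The Blanchfield form of this knot depends only on $\mathcal K$, $\nu$ and $N$. It is additive under connected sum of fibred knots, and changes sign when $\mathcal K$ is replaced by its mirror.
\item For the link of $\varphi_0$ and even $N$, the Alexander module is $\Lambda/\Phi(t^{\nu+N})$.
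\end{enumerate}
\end{lemma}

\begin{proof}
(a) The zero set in $\partial Q$ is obtained from $S^1\times\mathcal K$ by surgery on the circle, so it is a homotopy sphere. The infinite cyclic cover of $S^1\times(S^{2k-1}\setminus\mathcal K)$ defined by $e^{\sqrt{-1}\nu\theta}\varphi$ is homotopy equivalent to the mapping torus of the $\nu$th power of the monodromy. This is a homology circle with fundamental group $\Z$, and the $2$-handle kills the generator. So the complement in $\partial Q$ has contractible infinite cyclic cover, and (L) applies.

The zero set in $Q$ is the mapping torus of the $N$th power of the monodromy with a $2$-handle attached, so it is contractible. The complement of a pushed-in page $F$ in $B^{2k}$ is homotopy equivalent to the wedge of a circle and the suspension of $F$. Its infinite cyclic cover has reduced homology $H_{k-1}(F)\otimes\Lambda$, in degree $k$.

As $\theta$ goes once around, the page makes $N$ turns. The argument of $\psi_N$ at the centre of $B^{2k}$ makes $\nu+N$ turns, as one sees in \eqref{eq:psiN}. By the Wang sequence the knot is simple, and its Alexander module is
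\begin{equation}\label{eq:module}
\operatorname{coker}\big(t^{\pm(\nu+N)}T^N-1\ \text{ on }\ H_{k-1}(F)\otimes\Lambda\big).
\end{equation}
The $2$-handle only removes the homology of the base circle.

(b) The module \eqref{eq:module} is carried by $S^1\times B^{2k}$ and is already torsion there. So linking numbers can be computed there, and the choices made for the $2$-handle do not matter. For a connected sum, $B^{2k}$ and the pushed-in pages split as boundary connected sums, for all $\theta$ at once. The two summands of the module are carried by disjoint halves and are torsion in these halves, so they are orthogonal. A reflection of $B^{2k}$ changes the sign of the form.

(c) Here $H_{k-1}(F)=\Z[\zeta_5]\otimes\Z[\zeta_7]=\Z[\zeta_{35}]$, and $T=\pm\zeta_{35}$. Since $N$ is even and $T^N-1$ is invertible, $T^N$ is a primitive $35$th root of unity. Now use \eqref{eq:module}.
\end{proof}

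Write $J(\cP;\nu,N)$ for the connected sum of the knots $J(\varphi;\nu,N)$, where $\varphi$ runs through the list $\cP$ in $k$ variables. Define $J(\cP';\nu,N)$ in the same way.

\begin{proposition}\label{prop:difference}
Let $k\ge8$, let $\nu$ and $N$ be prime to $35$, and let $N$ be even. Then
\[
J(\cP;\nu,N)\ \cong\ J(\cP';\nu,N)\ \#\ J_k(\nu+N)\ \#\ J_k(\nu+N).
\]
\end{proposition}

\begin{proof}
Let $\vartheta$ be the Seifert form of $\varphi_0$. By (Sa), that of $\varphi_l$ is $\mathsf X^{\otimes l}\otimes\vartheta$, with $\mathsf X$ as in Appendix~\ref{sec:algebra}. By Lemma~\ref{lem:lattice}, the sum of the Seifert forms of $\cP$ is isomorphic to the sum of those of $\cP'$ and two copies of $\vartheta\oplus-\vartheta$. By (Du) the corresponding connected sums of fibred knots are isotopic.

By Lemma~\ref{lem:spin}, the Blanchfield form of $J(\cP;\nu,N)$ is therefore that of $J(\cP';\nu,N)$ plus a form $\beta\oplus-\beta$, where $\beta$ lives on $(\Lambda/\Phi(t^{\nu+N}))^2$. By Lemmas~\ref{lem:hyperbolic} and~\ref{lem:model}, this last summand is the Blanchfield form of $J_k(\nu+N)\#J_k(\nu+N)$. Apply (LT).
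\end{proof}

\subsection{The link of the series}

Give $u_1$ and $u_3$ the weights $2h+1$ and $6h-3$. Then $\gamma_0:=\gamma_{A_0}$ is equivariant for the subgroup $\diag(\lambda^{2h+1},\lambda^{4h-1})$ of $G$, whose determinant is $\lambda^{6h}$.

Regard each $p$ as a point of $\C^m$ with $u_1=u_3=0$, and let $C_p$ be its $S^1$-orbit. Choose an $S^1$-invariant ball $B$ as in Lemma~\ref{lem:cone}, whose boundary $\Sigma$ is given by $|z_0|=1$ near these circles. By \eqref{eq:criterion} and (A3), $\gamma_0|_\Sigma$ is transverse off the circles. The map $\gamma_0$ is admissible near $0$, and hence everywhere.

The rescaling $\gamma_N^\rho$ of $\gamma_{A_N}$ corresponds to the function $A_0-\sum\rho^{N_p}\beta_pz_0^{N_p}$. It tends to $\gamma_0$ as $\rho\to0$. Put $\nu_0=3h$ and $\nu_1=4h$, and write $i(p)$ for the type of $p$.

\begin{proposition}\label{prop:series}
There is a good map $\gamma^\flat:B\to V$, with $\Sigma_0$ and $\Sigma_1$ nonempty and connected, which has the following property. If all $N_p$ are prime to $35$ and $\rho$ is small, then $\gamma_N^\rho|_B$ is good and is equivalent to $\gamma^\flat$ with the knot $J(\varphi_p;\nu_{i(p)},N_p)$ inserted in $\Sigma_{i(p)}$ for every $p$.
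\end{proposition}

\begin{proof}
\emph{Step 1 (charts along the circles).} Work first on $z_0=1$, near $p$.

For type $0$, write $A_0=\alpha^2s+A_0|_{s=0}$ with $\alpha$ a unit. The gauge transformation $\diag(\alpha,1)$ takes $\gamma_0$ to the point of the first slice with
\[
v=(\alpha^2s,\ \alpha u_1,\ u_3/\alpha),\qquad\ell=A_0|_{s=0}.
\]
For type $1$, a unipotent element followed by $\diag(s^{-1/2},1)$ takes $\gamma_0$ to the point of the second slice with
\[
v=s^{1/2}\big(u_3-3A_0u_1/s+2u_1^3/s^2\big),\qquad\ell=A_0-u_1^2/s .
\]
In both cases (A1) and finite determinacy give holomorphic coordinates $(v,\xi)$ in which $\ell=\varphi_p(\xi)$, in $k=d$ or $k=d+2$ variables.

Spread these coordinates around $C_p$ by the circle action. This multiplies the gauge by a loop of determinant degree $6h$. Factor out on the right the loop $\lambda_\theta$ of \eqref{eq:loops} with $j=h$, and absorb its rotation of $v$ into the coordinates. We obtain a chart over $S^1\times B^{2k}$ with
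\[
\psi=e^{\sqrt{-1}\nu_{i(p)}\theta}\varphi_p(\xi),
\]
whose gauge $g$ is null-homotopic.

\emph{Step 2 (the perturbation).} We claim that $\gamma_N^\rho$ is good, and equivalent to the map obtained from $\gamma_0$ by replacing each $\psi$ by the function \eqref{eq:psiN} with $N=N_p$. All maps in this step are $C^1$-close to $\gamma_0$. So they are admissible, and they are transverse on $\Sigma$ outside small fixed neighbourhoods of the circles.

Near $C_p$, by (A2), the perturbation of $A_0/z_0^D$ is $-(\rho z_0)^{N_p}$ plus a small element of $\fm_p^K$. Scale the latter to zero, and apply \eqref{eq:criterion} with $z_0$ fixed. Throughout this homotopy, the equations other than $A=0$ have only the solution on $C_p$, and $A\ne0$ there. So transversality holds throughout.

In the chart, the remaining perturbation subtracts $\rho^{N_p}e^{\sqrt{-1}N_p\theta}$ from $\varphi_p$. For type $1$ it also adds to $v$ a small function of $(\theta,\xi)$. By Lemma~\ref{lem:slice}(a), this function can be scaled to zero without losing transversality. Cutting off away from the circles proves the claim.

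\emph{Step 3 (spanning discs).} Let $\Sigma_i^\circ$ be the stratum $\Sigma_i$ of $\gamma_0$ with the circles removed. We claim that for $i=0,1$ it is connected, and that $\gamma_0$ induces an isomorphism $\pi_1(\Sigma_i^\circ)\cong\pi_1(O_i)$.

The link of a hypersurface of dimension at least three is simply connected \cite[Thm~5.2]{Mil68}. By van Kampen's theorem this remains true after removing finitely many circles with simply connected transversal links. This settles $i=0$, since $\Sigma_0^\circ$ is the smooth part of the link of $A_0|_{s=0}$.

For $i=1$, parametrise $O_1$ by $(\alpha^3,\alpha^2\beta,\alpha\beta^2,\beta^3)$ with $(\alpha,\beta)\ne0$. This is its universal cover. Its pull-back to $\Sigma_1^\circ$ is the smooth part of the link of
\[
\alpha\beta^2=A_0(\alpha^3,z),
\]
with the subset $\alpha=\beta=0$ of real codimension four removed. This hypersurface is singular only over the orbits of the points $p$. So the pull-back is simply connected, which proves the claim.

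In the chart at $C_p$, take the annulus $S^1\times(\text{a ray in }\{\varphi_p=0\})$ in $\{v=0\}$. On it $\gamma_0=g\cdot o$, which is null-homotopic in $O_{i(p)}$. By the claim and general position, these annuli extend to disjoint embedded discs $D_p$, with $\partial D_p=C_p$ and with interiors in $\Sigma_{i(p)}^\circ$.

\emph{Step 4 (extending the charts).} Let $H$ be the stabiliser of $o$. The map $\pi_1(H)\to\pi_1(G)$ is injective and $g$ is null-homotopic. So $g$ extends over $D_p$ with $\gamma_0=g\cdot o$. Since $G\times S\to V$ is a submersion, the expression $\gamma_0=g\cdot(v,\psi)$ extends to a neighbourhood of $D_p$.

Along the interior of $D_p$ the map $(v,\psi)$ is a submersion, by transversality. So we can lift the coordinate fields of $v$ to fields which annihilate $\psi$ and agree with the given ones near $C_p$. Their flows extend the chart over a thin regular neighbourhood $Q_p$ of $D_p$ in $\{v=0\}$. This neighbourhood is $S^1\times B^{2k}$ with a $2$-handle attached, as in \S\ref{sec:spin}. The charts can be taken disjoint. We choose $\rho$ after them.

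By Lemma~\ref{lem:spin}(a), there is a function $\psi^\flat$ on $Q_p$ which agrees with $\psi$ near $\partial Q_p$ and defines an unknotted disc. Let $\gamma^\flat$ be obtained from $\gamma_0$ by replacing each $\psi$ by $\psi^\flat$. It is good and independent of $N$. Its strata $\Sigma_0$ and $\Sigma_1$ are connected. Indeed, each of their points can be joined within the stratum to the complement of the charts, and there the stratum is $\Sigma_i^\circ$ with neighbourhoods of the discs removed.

Finally, shrink the knotted part of the zero set of $\psi_{N_p}$ into a small ball in $Q_p$. This shows that replacing $\psi^\flat$ by $\psi_{N_p}$ is the insertion of $J(\varphi_p;\nu_{i(p)},N_p)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~B(b)]
It suffices to change one block. The numbers $\nu_0$, $\nu_1$, $6$, $8$, $12$ and $16$ are prime to $35$, and the last four are even. So Propositions~\ref{prop:series} and~\ref{prop:difference} apply.

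With either (I) or (II), the block contributes
\[
J(\cP';\nu_0,6)\,\#\,J(\cP';\nu_0,12)\ \text{ to }\Sigma_0,\qquad
J(\cP';\nu_1,8)\,\#\,J(\cP';\nu_1,16)\ \text{ to }\Sigma_1 .
\]
In addition it contributes two copies of each of the following knots.
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
 & in $\Sigma_0$ & in $\Sigma_1$\\
\midrule
(I) & $J_d\big(3(h+4)\big)$ & $J_{d+2}\big(4(h+2)\big)$\\
(II) & $J_d\big(3(h+2)\big)$ & $J_{d+2}\big(4(h+4)\big)$\\
\bottomrule
\end{tabular}
\end{center}
Apply Theorem~\ref{thm:exchange} twice with $j=h+4$ and twice with $j=h+2$. This turns the first row into the second. So the two good maps $\gamma_N^\rho|_B$ are equivalent. By Lemmas~\ref{lem:link} and~\ref{lem:cone}, the two germs $f_{A_N}$ are topologically $\cA$-equivalent.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $f_j=f_{A_N}$, where $j$ blocks carry the exponents (II) and the other $M-j$ carry (I). Apply Theorems~A and~B.
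\end{proof}

\begin{proof}[Proof of Corollary~C]
The first statement follows from the Main Theorem. For the second, equivalent good maps have homeomorphic stratified boundaries, by Thom's isotopy lemma. The germ $(\C^m,\{\Delta\circ\gamma_{A_N}=0\})$ is the cone over this boundary, since $\gamma_N^\rho|_\Sigma$ is transverse for all small $\rho$. By (Si) and the proof of Theorem~A, its singular Milnor number is $\muI(f_{A_N})$.
\end{proof}

\begin{remark}[what is exchanged]
Passing from (I) to (II) raises $\mu(A_N)$ by $768$ and lowers $\mu(A_N|_{s=0})$ by $576$. So it preserves $3\mu(A_N)+4\mu(A_N|_{s=0})$, whereas $\muI$ is the unweighted sum. The coefficients $3$ and $4$ are the degrees of $\Delta$ on the two slices when $\ell$ is given degree one.
\end{remark}

\section{\texorpdfstring{What remains for $n<14$?}{What remains for n<14?}}\label{sec:outlook}

The bound $14$ is the sum of three numbers. The stable germ $F$ has source dimension six. The polynomial $\xi_1^5+\xi_2^7$ uses two variables, and it provides the invertibility needed in Step~4 of Theorem~\ref{thm:exchange} and in Lemma~\ref{lem:spin}. The identity of Appendix~\ref{sec:algebra} uses six more. We have no reason to think that $14$ is the least dimension in which topological invariance fails.

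Corank two enters through the group $GL_2$: the two circle actions in \eqref{eq:loops} are homotopic in it, and the non-open orbits have finite fundamental groups. The construction gives no information about corank-one germs. It also does not place the germs $f_j$ in a topologically trivial holomorphic family.

\appendix
\section{Algebra for the Seifert forms}\label{sec:algebra}

Normalise the Seifert form of $\xi^2$ to be $\langle1\rangle$. Then that of $\xi^3$ is
\[
\mathsf X=\begin{pmatrix}1&-1\\0&1\end{pmatrix}=\mathsf J\,\mathsf S,\qquad
\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathsf S=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.
\]
The matrix $\mathsf S$ has order three and preserves $\mathsf J$. Integer coefficients below denote repeated direct sums.

\begin{lemma}\label{lem:lattice}
There is an isomorphism of integral bilinear forms
\[
\mathsf X^{\otimes6}\oplus9\,\mathsf X^{\otimes2}\oplus\langle1\rangle\ \cong\ 6\,\mathsf X^{\otimes4}\oplus\langle1\rangle\oplus2\big(\langle1\rangle\oplus\langle-1\rangle\big).
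\]
\end{lemma}

\begin{proof}
Let $\mathsf H$ be the even hyperbolic plane. Since $\mathsf H\oplus\langle1\rangle\cong2\langle1\rangle\oplus\langle-1\rangle$, it suffices to prove
\begin{equation}\label{eq:identity}
\mathsf X^{\otimes6}\oplus9\,\mathsf X^{\otimes2}\cong6\,\mathsf X^{\otimes4}\oplus2\,\mathsf H .
\end{equation}
For even $l>0$, the form $\mathsf J^{\otimes l}$ is symmetric, even and unimodular, and $\mathsf S^{\otimes l}$ is an isometry of order three. So each side of \eqref{eq:identity} has the form $\langle x,\sigma y\rangle$, where $(L,\langle\,,\rangle)$ is an even unimodular lattice and $\sigma$ is an isometry of order three, trivial on $\mathsf H$. We show that the two pairs $(L,\sigma)$ are isomorphic.

\emph{Signatures.} Diagonalise $\mathsf S$ over $\C$. The tensor products of eigenvectors are orthogonal for the Hermitian extension of $\mathsf J^{\otimes l}$. Those in which one eigenvector occurs $l/2+j$ times have sign $(-1)^j$ and eigenvalue $\omega^j$, for a suitable labelling. There are $\binom l{l/2+j}$ of them. This gives the following signatures.
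\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
 & $l=2$ & $l=4$ & $l=6$\\
\midrule
eigenvalue $1$ & $(2,0)$ & $(6,0)$ & $(20,2)$\\
eigenvalue $\omega$ & $(0,1)$ & $(1,4)$ & $(6,15)$\\
\bottomrule
\end{tabular}
\end{center}
So on both sides of \eqref{eq:identity} the invariant part has signature $(38,2)$, the $\omega$-eigenspace has signature $(6,24)$, and $L$ has signature $(50,50)$.

\emph{The Hermitian part.} Let $L'=\ker(1+\sigma+\sigma^2)$, the orthogonal complement of the invariants. It is a primitive sublattice and a module over $\Z[\omega]$. The module $(\Z^2,\mathsf S)$ is the augmentation ideal of $\Z[\Z/3]$, so tensoring with it shifts Tate cohomology by one. Hence $\widehat H^{-1}(\Z/3;L)=0$, that is, $L'=(1-\sigma)L$.

Since $L$ is unimodular, the dual of $L'$ is the projection of $L$ to $L'\otimes\Q$. This is $(1-\omega)^{-1}L'$. Write the form on $L'$ as the trace of a Hermitian form. The different of $\Z[\omega]$ is $(1-\omega)$, so this Hermitian form is unimodular. An indefinite unimodular Hermitian lattice over $\Z[\omega]$ is determined by its signature \cite[\S7]{All00}. So the two lattices $L'$ are equivariantly isometric.

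\emph{Extension.} The lattice $L'$ has signature $(12,48)$ and discriminant group $(\Z/3)^{30}$. By Nikulin's theorem \cite[Thm~1.14.4]{Nik79}, a primitive embedding of an even lattice in an even unimodular lattice is unique up to isometry if the orthogonal complement is indefinite and its rank exceeds the number of generators of the discriminant group by at least two. Here the complement has signature $(38,2)$, and $40\ge32$. The two lattices $L$ are isometric, being even, unimodular and indefinite of the same signature. So the isometry between the two lattices $L'$ extends to an isometry between the two lattices $L$. It commutes with $\sigma$, because $\sigma$ is the identity on the complements.
\end{proof}

\end{document}
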